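\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{xcolor}
\definecolor{linkblue}{RGB}{30,110,190}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=linkblue,linkcolor=linkblue,urlcolor=linkblue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pc}{\operatorname{pc}}

\title{Not Every \(9/4\)-Tough Graph Is Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct graphs with no Hamilton path whose toughness is arbitrarily close to \(16/7\).
Hence the constant in Chv\'atal's toughness conjecture is at least \(16/7\).
This is the first improvement of the lower bound \(9/4\) of Bauer, Broersma and Veldman (2000).

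The graphs are explicit and perfect, and they come from systems of triples.
A parity count excludes Hamilton paths, and a sparsity inequality determines the toughness exactly.

As consequences, for every positive rational \(t<16/7\), there are arbitrarily large graphs of toughness exactly \(t\) in which every path misses a constant fraction of the vertices, and the Hamilton cycle problem is NP-hard for \(t\)-tough graphs.
\end{abstract}

\maketitle

\section{Introduction}
Chv\'atal's Toughness Conjecture~\cite{Chvatal} asserts that, for some constant \(t_0\), every \(t_0\)-tough graph on at least three vertices is Hamiltonian.
The value \(t_0=2\) was long a natural candidate, because \(2\) is the exact toughness threshold for \(2\)-factors~\cite{EJKS}.
In 2000, Bauer, Broersma and Veldman~\cite{BBV} ruled it out by constructing graphs with no Hamilton path and toughness arbitrarily close to \(9/4\).
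Their bound has remained the best known one; see the survey~\cite{Survey} and the recent accounts in~\cite{KabelaKaiser,Wang,FanLiu}.
In particular, it has been open whether every \(9/4\)-tough graph is Hamiltonian.
We show that the answer is no.

To fix notation, write \(c(G)\) for the number of components of a graph \(G\).
The \emph{toughness} of a noncomplete graph \(G\) is
\[
  t(G):=\min\left\{\frac{|S|}{c(G-S)}:S\subseteq V(G),\ c(G-S)\ge2\right\},
\]
and \(G\) is \emph{\(t\)-tough} if it is complete or \(t(G)\ge t\).
For an integer \(m\ge4\), put
\[
  t_m:=\frac{16}{7}-\frac{16}{315m}.
\]

The main result of this paper is the following.

\begin{theorem}
\label{thm:main}
For every integer \(m\ge4\), there is a perfect graph \(G_m\) on \(2790m-62\) vertices that has no Hamilton path and satisfies \(t(G_m)=t_m\).
Consequently, any constant \(t_0\) for which Chv\'atal's conjecture holds satisfies \(t_0\ge16/7\).
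\end{theorem}

Already the first graph has \(t(G_4)=716/315>2.27\).

We build the graphs from hypergraphs.
A \emph{triple system} \(H=(N,E)\) consists of a finite nonempty set \(N\) of \emph{nodes} and a finite family \(E\) of three-element subsets of \(N\), called \emph{triples}.
Repeated triples are allowed and are regarded as distinct.
Its graph \(\Gamma(H)\) has one clique for each node and one triangle for each triple; see Definition~\ref{def:graph}.
The graph \(G_m\) arises by adding \(28\) universal vertices to the graph in the next theorem.

\begin{theorem}
\label{thm:system}
For every integer \(m\ge4\), there is a triple system \(H_m\) such that the graph \(\Gamma_m:=\Gamma(H_m)\) has \(2790m-90\) vertices and the following properties.
\begin{enumerate}
  \item[(i)] At least \(30\) vertex-disjoint paths are needed to cover \(V(\Gamma_m)\).
  \item[(ii)] Every \(S\subseteq V(\Gamma_m)\) satisfies \(|S|+28\ge t_m\,c(\Gamma_m-S)\), and equality holds for some \(S\) with \(c(\Gamma_m-S)\ge2\).
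\end{enumerate}
\end{theorem}

Our starting point is the gadget of~\cite{BBV}, shown in Figure~\ref{fig:cluster}(a).
In the language of triple systems, it consists of two copies of a triple \(\{h,a,b\}\).
We call it a \emph{block}, with \emph{hub} \(h\) and \emph{ports} \(a,b\).
A Hamilton cycle must enter each block from outside at one of its ports.
In~\cite{BBV}, all blocks share one hub, and the outside connections come from universal vertices, each of which can serve two blocks.
Deleting four vertices per block, together with half a universal vertex per block, then leaves two components per block.
This gives the ratio \(9/4\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  dot/.style={circle,fill=black,minimum size=1.8mm,inner sep=0pt},
  triple/.style={rectangle,draw=black,fill=white,minimum size=2mm,inner sep=0pt},
  every node/.style={font=\scriptsize}
]
  \node[anchor=west] at (-6.4,2.9) {\textbf{(a)} \textit{The graph of a block}};
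  \begin{scope}[shift={(-3.9,.3)}]
    \node[dot,label=left:{\((h,e)\)}]   (he) at (-1.6,0) {};
    \node[dot,label=right:{\((h,e')\)}] (hf) at (1.6,0) {};
    \node[dot,label=above left:{\((a,e)\)}]   (ae) at (-.7,.7) {};
    \node[dot,label=above right:{\((a,e')\)}] (af) at (.7,.7) {};
    \node[dot,label=below left:{\((b,e)\)}]   (be) at (-.7,-.7) {};
    \node[dot,label=below right:{\((b,e')\)}] (bf) at (.7,-.7) {};
    \node[dot,label=above:{\(z_a\)}] (za) at (0,1.45) {};
    \node[dot,label=below:{\(z_b\)}] (zb) at (0,-1.45) {};
    \draw (he)--(ae)--(be)--(he);
    \draw (hf)--(af)--(bf)--(hf);
    \draw (ae)--(za)--(af)--(ae);
    \draw (be)--(zb)--(bf)--(be);
  \end{scope}

  \node[anchor=west] at (.5,2.9) {\textbf{(b)} \textit{A cluster}};
  \begin{scope}[shift={(3,0)}]
    \foreach \ang in {90,210,330}{
      \begin{scope}[rotate=\ang]
        \draw (0,0)--(.95,.42) (0,0)--(.95,-.42);
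        \draw (.95,.42)--(1.8,.42) (.95,.42)--(1.8,-.42);
        \draw (.95,-.42)--(1.8,.42) (.95,-.42)--(1.8,-.42);
        \draw[linkblue,line width=1pt] (1.8,.42)--(2.4,.42) (1.8,-.42)--(2.4,-.42);
        \node[triple] at (.95,.42) {};
        \node[triple] at (.95,-.42) {};
        \node[dot] at (1.8,.42) {};
        \node[dot] at (1.8,-.42) {};
      \end{scope}
    }
    \node[dot] at (0,0) {};
    \node at (0,-.45) {\(h\)};
  \end{scope}
\end{tikzpicture}
\caption{(a) The eight-vertex gadget of~\cite{BBV}, formed by two copies \(e,e'\) of \(\{h,a,b\}\); the clique at the hub is not drawn.
(b) The incidence graph of three blocks on one hub.
Dots are nodes, squares are triples, and the blue lines lead from the six ports to outer triples.}
\label{fig:cluster}
\end{figure}

The new step is to place exactly three blocks on each of many hubs.
We call the resulting set of seven nodes a \emph{cluster}.
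A cycle crosses the boundary of a cluster an even number of times, so its three blocks need four outside connections between them.
Four is two thirds of the number of ports, and a triangle attached to three ports can serve exactly two of them.
We can therefore supply the connections by triangles, with nothing to spare.
Triangles are much more expensive to cut than universal vertices: each cluster now accounts for eight triangles, and deleting sixteen of their vertices leaves only seven components.
Since the supply is exactly tight, omitting a bounded number of triangles destroys all Hamilton paths, even in the presence of a bounded number of universal vertices.
What remains is to arrange the clusters so that no other separating set does better.
We place them on a torus and verify this by a weighting argument.

Several ingredients have earlier sources.
The block, and the device of joining a clique to a graph with large path cover number, are taken from~\cite{BBV}.
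The fact that a triangle serves only two of its three attachments is the odd-component term in Tutte's factor theorem~\cite{Tutte}, which underlies~\cite{EJKS}.
Choosing one pair from each triple is the quasigraph viewpoint of Kaiser and Vr\'ana~\cite{KaiserVrana}, and our sparsity count is a hypergraph form of the arboricity condition of Nash-Williams~\cite{NashWilliams}.

Theorem~\ref{thm:main} contrasts with recent progress on chordal graphs, where choices of representatives from hypergraphs are used to construct Hamilton cycles.
The sufficient toughness for that class was lowered from \(18\)~\cite{CJKL} to \(10\)~\cite{KabelaKaiser}, then to \(5\) by Huang's exact Hall condition for tree-structured systems~\cite{Huang}, and then to \(2\) by Chen and Tang~\cite{ChenTang}.
Our examples show that, for perfect graphs, no toughness below \(16/7\) is sufficient.

Section~\ref{sec:other} gives two further consequences of Theorem~\ref{thm:system}.
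For every positive rational \(t<16/7\), there are arbitrarily large graphs of toughness exactly \(t\) in which every path misses a constant fraction of the vertices (Corollary~\ref{cor:long}).
Moreover, deciding Hamiltonicity is NP-hard for \(t\)-tough graphs (Corollary~\ref{cor:hard}).

\section{From Triple Systems to Graphs}
In this section, we translate both parts of Theorem~\ref{thm:system} into statements about an arbitrary triple system.

\subsection{Preliminaries}
All graphs are finite and simple.
For a real number \(x\), write \(x^+:=\max\{x,0\}\).
The \emph{path cover number} \(\pc(\Gamma)\) is the least number of vertex-disjoint paths covering \(V(\Gamma)\), where a single vertex counts as a path.
We write \(q\Gamma\) for the disjoint union of \(q\) copies of \(\Gamma\).
The \emph{join} \(K_\ell\vee\Gamma\) is obtained from \(\Gamma\) by adding \(\ell\ge1\) vertices, each adjacent to all other vertices.

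Three elementary facts about joins will be used.
Let \(G=K_\ell\vee\Gamma\), where \(\Gamma\) has at least two vertices.
\begin{enumerate}
  \item[(J1)] If \(c(G-S)\ge2\), then \(S\) contains all \(\ell\) added vertices.
  \item[(J2)] If some path of \(G\) misses exactly \(y\) vertices, then \(\pc(\Gamma)\le\ell+1+y\).
  \item[(J3)] The graph \(G\) is Hamiltonian if and only if \(\pc(\Gamma)\le\ell\).
\end{enumerate}
The first holds because an added vertex is adjacent to everything.
For (J2) and the forward direction of (J3), delete the added vertices from the path or cycle, and regard the missed vertices of \(\Gamma\) as paths.
For the converse in (J3), link the paths cyclically through distinct added vertices, and insert the unused added vertices next to a used one.

\begin{definition}
\label{def:graph}
Let \(H=(N,E)\) be a triple system.
The graph \(\Gamma(H)\) has a vertex \(z_u\) for each \(u\in N\), and a vertex \((u,e)\) for each \(e\in E\) and \(u\in e\).
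Two distinct vertices are adjacent if they lie together in one of the sets
\[
  K_u:=\{z_u\}\cup\{(u,e):u\in e\in E\}\quad(u\in N),
  \qquad
  T_e:=\{(u,e):u\in e\}\quad(e\in E).
\]
\end{definition}

The cliques \(K_u\) partition the vertex set, and the triangles \(T_e\) are pairwise vertex disjoint.
The edges joining different cliques \(K_u\) are exactly the edges of these triangles.

The graph \(\Gamma(H)\) is the line graph of a bipartite graph, namely the incidence graph of \(H\) with a pendant edge attached to every node.
Line graphs of bipartite graphs are perfect, by K\H{o}nig's edge-coloring theorem.
Disjoint unions and joins preserve perfection, so every graph \(K_\ell\vee q\Gamma(H)\) is perfect.

\subsection{Path Covers Give Selections}

\begin{definition}
\label{def:selection}
A \emph{\(p\)-selection} of \(H=(N,E)\) consists of a choice of at most one pair of nodes from each triple, together with a function \(\pi:N\to\Z_{\ge0}\) of total sum \(2p\).
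For \(W\subseteq N\), let \(d(W)\) be the number of chosen pairs having exactly one node in \(W\), plus \(\sum_{u\in W}\pi(u)\).
Pairs chosen from different triples are counted separately.
The selection is \emph{admissible} if \(d(W)\) is even and positive for every nonempty \(W\subseteq N\).
\end{definition}

\begin{lemma}
\label{lem:selection}
If \(V(\Gamma(H))\) is covered by \(p\) vertex-disjoint paths, then \(H\) has an admissible \(p\)-selection.
\end{lemma}

\begin{proof}
The paths use at most two edges of each triangle \(T_e\).
If they use two, these edges form a subpath \(xyw\); delete \(y\) and use the edge \(xw\) instead.
Because the triangles are vertex disjoint, we may do this for all such triangles at once.
We obtain \(p\) vertex-disjoint paths that cover every vertex \(z_u\) and use at most one edge of each \(T_e\).

Choose the pair \(\{u,v\}\) from \(e\) if these paths use the edge between \((u,e)\) and \((v,e)\).
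Let \(\pi(u)\) be the number of path ends in \(K_u\), where a one-vertex path has two ends.
This is a \(p\)-selection.

Let \(W\subseteq N\) be nonempty, and put \(K_W:=\bigcup_{u\in W}K_u\).
Then \(d(W)\) counts the path edges leaving \(K_W\) and the path ends in \(K_W\).
It is therefore twice the number of maximal subpaths contained in \(K_W\).
There is at least one such subpath, since \(z_u\) is covered for \(u\in W\).
\end{proof}

\subsection{Sparsity Controls Separating Sets}

\begin{definition}
\label{def:sparse}
For a triple system \(H=(N,E)\) and \(A\subseteq N\), let
\[
  \lambda(A):=\sum_{e\in E}\bigl(|e\cap A|-1\bigr)^+.
\]
For \(t>0\), the system \(H\) is \emph{\(t\)-sparse} if \(\lambda(A)\le t(|A|-1)\) for every nonempty \(A\subseteq N\).
\end{definition}

\begin{lemma}
\label{lem:separator}
If \(H=(N,E)\) is \(t\)-sparse, then every \(S\subseteq V(\Gamma(H))\) satisfies
\[
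  |S|+\bigl(t|N|-2|E|\bigr)\ge t\,c(\Gamma(H)-S).
\]
If \(S\) consists of two vertices from each triangle \(T_e\), then equality holds and \(c(\Gamma(H)-S)=|N|\).
\end{lemma}

\begin{proof}
Each nonempty set \(K_u\setminus S\) is a clique, so it lies in one component of \(\Gamma(H)-S\).
Group the nodes \(u\) with \(K_u\setminus S\ne\emptyset\) according to this component, and put every other node in a part of its own.
This defines a partition \(\mathcal P\) of \(N\) with \(|\mathcal P|\ge c(\Gamma(H)-S)\).

Suppose that a triple \(e\) meets \(k_e\) parts of \(\mathcal P\).
The vertices of \(T_e\setminus S\) are pairwise adjacent, so their nodes lie in a single part.
Hence \(|S\cap T_e|\ge k_e-1\).
Moreover, \(\sum_{A\in\mathcal P}(|e\cap A|-1)^+=3-k_e\).
Summing over the vertex-disjoint triangles gives
\[
  |S|\ge\sum_{e\in E}(k_e-1)
  =2|E|-\sum_{A\in\mathcal P}\lambda(A)
  \ge2|E|-t\bigl(|N|-|\mathcal P|\bigr),
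\]
and the inequality follows.

If \(S\) consists of two vertices from each triangle, then \(|S|=2|E|\).
No edge remains between different cliques \(K_u\), and every \(z_u\) remains.
Thus there are exactly \(|N|\) components, and equality holds.
\end{proof}

\section{\texorpdfstring{Nonhamiltonian Graphs of Toughness Close to \(16/7\)}{Nonhamiltonian Graphs of Toughness Close to 16/7}}
Fix an integer \(m\ge4\) throughout this section.
We define \(H_m\), show that it has no admissible \(p\)-selection with \(p<30\) (Lemma~\ref{lem:parity}), and prove that it is \(t_m\)-sparse (Lemma~\ref{lem:sparse}).

\subsection{\texorpdfstring{The Triple System \(H_m\)}{The Triple System}}
A \emph{position} is an element \(v=(r,j)\) of \(\Z_m\times\Z_{90}\); it lies in \emph{row} \(r\) and \emph{column} \(j\).
At each position \(v\), place a \emph{cluster} of seven nodes,
\[
  X_v:=\{h_v\}\cup\{a_{v,i},b_{v,i}:i\in\{0,1,2\}\}.
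\]
The node \(h_v\) is the \emph{hub} of the cluster, and the other six nodes are its \emph{ports}.
The ports \(a_{v,i}\) and \(b_{v,i}\) are \emph{partners}.
Let \(N\) be the union of these pairwise disjoint clusters.

For every \(v\) and \(i\), take two copies of \(\{h_v,a_{v,i},b_{v,i}\}\).
These are the \emph{inner triples}.
For every position \((r,j)\), define the \emph{outer triples}
\[
\begin{aligned}
  R_{r,j}&:=\{a_{(r,j),0},\ a_{(r,j+1),1},\ a_{(r,j+2),2}\},\\
  C_{r,j}&:=\{b_{(r,j),0},\ b_{(r+1,j),1},\ b_{(r+2,j),2}\}.
\end{aligned}
\]
We say that \(R_{r,j}\) \emph{belongs to} row \(r\), and that \(C_{r,j}\) belongs to column \(j\).
Every port lies in exactly one outer triple, and the three ports of an outer triple lie in three different clusters.

The \(30\) outer triples \(R_{0,j}\) with \(j\equiv0\pmod3\) are \emph{omitted}, and their \(90\) ports are \emph{free}.
Each column contains exactly one free port, which lies in row \(0\).

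Let \(E\) consist of all inner triples and all outer triples that are not omitted, and set \(H_m:=(N,E)\).
There are \(540m\) inner triples and \(180m-30\) outer triples in \(E\).
Therefore
\begin{equation}
\label{eq:counts}
  |N|=630m,\qquad |E|=720m-30,\qquad t_m|N|-2|E|=28.
\end{equation}

\subsection{The Parity Count}

\begin{lemma}
\label{lem:parity}
If \(H_m\) has an admissible \(p\)-selection, then \(p\ge30\).
\end{lemma}

\begin{proof}
Fix such a selection, and call a chosen pair \emph{outer} if it was chosen from an outer triple.
We first prove that
\begin{equation}
\label{eq:four}
  d(X_v)\ge4\qquad\text{for every position }v.
\end{equation}
For \(i\in\{0,1,2\}\), let \(o_i\) be \(\pi(a_{v,i})+\pi(b_{v,i})\) plus the number of outer pairs containing \(a_{v,i}\) or \(b_{v,i}\).
A pair chosen from an inner triple lies within one cluster, while an outer pair meets two clusters.
Hence
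\[
  d(X_v)=\pi(h_v)+o_0+o_1+o_2.
\]

Suppose that \(o_i=0\), and write \(a:=a_{v,i}\) and \(b:=b_{v,i}\).
Admissibility gives \(d(\{a\})\ge2\).
Only the two copies of \(\{h_v,a,b\}\) can contribute to this number, so each of them has a chosen pair containing \(a\).
For the same reason, both of these pairs contain \(b\).
Thus both pairs equal \(\{a,b\}\), and \(d(\{a,b\})=0\), contrary to admissibility.

It follows that \(d(X_v)\ge3\).
Since \(d(X_v)\) is even, \eqref{eq:four} holds.

There are at most \(180m-30\) outer pairs, and each is counted at two clusters.
Summing \eqref{eq:four} over the \(90m\) positions gives
\[
  360m\le\sum_v d(X_v)\le2(180m-30)+2p.
\]
Hence \(p\ge30\).
\end{proof}

\subsection{The Sparsity Inequality}

\begin{lemma}
\label{lem:sparse}
The triple system \(H_m\) is \(t_m\)-sparse.
\end{lemma}

\begin{proof}
Put
\[
  \mu:=48-21t_m=\frac{16}{15m}<1,
  \qquad
  f(A):=48|A|-21\lambda(A).
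\]
The inequality \(\lambda(A)\le t_m(|A|-1)\) is equivalent to
\begin{equation}
\label{eq:target}
  f(A)\ge48+\mu(|A|-1).
\end{equation}
Suppose that it fails for some nonempty set, and let \(A\) be an inclusion-minimal such set.
We will derive \eqref{eq:target} for \(A\), which is a contradiction.

\subsubsection{Consequences of Minimality}
Singletons satisfy \eqref{eq:target}, so \(|A|\ge2\).
For \(u\in A\), minimality gives
\[
  \lambda(A)-\lambda(A\setminus\{u\})>t_m>2.
\]
The left side is the number of triples in \(E\) that contain \(u\) and another node of \(A\).
So every \(u\in A\) lies in at least three such triples.
A free port lies in only two triples of \(E\), and any other port lies in exactly three.
We conclude the following.
\begin{enumerate}
  \item[(M1)] The set \(A\) contains no free port.
  \item[(M2)] If a port lies in \(A\), then each of its three triples contains another node of \(A\).
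  \item[(M3)] If a hub lies in \(A\), then so does some port of its cluster.
\end{enumerate}

\subsubsection{Distribute \(f(A)\) over the Outer Triples}
Let each inner triple give weight \(8\) to its hub and weight \(17\) to each of its two ports.
Let each outer triple in \(E\) give weight \(14\) to each of its three ports.
A hub receives \(6\cdot8=48\), and a port that is not free receives \(2\cdot17+14=48\).
Write \(w_e(A)\) for the total weight that \(e\) gives to nodes of \(A\).
By (M1),
\begin{equation}
\label{eq:split}
  f(A)=\sum_{e\in E}\Bigl(w_e(A)-21\bigl(|e\cap A|-1\bigr)^+\Bigr).
\end{equation}

For an inner triple \(e=\{h,a,b\}\), the summand takes the following values, up to exchanging \(a\) and \(b\):
\[
\begin{array}{c|cccccc}
  e\cap A&\{h\}&\{h,a\}&\{h,a,b\}&\emptyset&\{a\}&\{a,b\}\\ \hline
  \text{summand}&8&4&0&0&17&13
\end{array}
\]
If \(h\in A\), the two copies of \(e\) therefore contribute a total of \(8\) for each of \(a,b\) that lies outside \(A\).
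If \(h\notin A\), they contribute at least \(13\) for each of \(a,b\) that lies in \(A\).

For an outer triple \(e\in E\), the summand is \(\psi(|e\cap A|)\), where
\[
  \psi(0)=0,\qquad\psi(1)=14,\qquad\psi(2)=7,\qquad\psi(3)=0.
\]
If \(e\) is omitted, then \(\psi(|e\cap A|)=0\) by (M1).

Call a port \emph{discordant} if exactly one of the port and the hub of its cluster lies in \(A\).
Call it \emph{stray} if it lies in \(A\) and its hub does not, and let \(s\) be the number of stray ports.
For every outer triple \(e\), omitted or not, define
\[
  \varphi(e):=\psi(|e\cap A|)+8\cdot\#\{\text{discordant ports in }e\},
\]
and let \(\Phi\) be the sum of \(\varphi(e)\) over all \(180m\) outer triples.
Since every port lies in exactly one outer triple, \eqref{eq:split} yields
\begin{equation}
\label{eq:phi}
  f(A)\ge\Phi+5s.
\end{equation}

Let \(Y:=\{v:h_v\in A\}\) and \(k:=|Y|\).
Then \(|A|\le7k+s\).
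By \eqref{eq:phi} and \(\mu<1\), inequality \eqref{eq:target} will follow from
\begin{equation}
\label{eq:goal}
  \Phi\ge48+\mu(7k-1).
\end{equation}

\subsubsection{Sets with at Most One Hub}
Suppose that \(k=0\), so every node of \(A\) is a stray port.
By (M2), the set \(A\) contains the partner of each of its ports, and it meets at least two clusters.
Thus \(|A|\ge4\).
Now \eqref{eq:phi} gives \(f(A)\ge13|A|\ge48+(|A|-1)\), which implies \eqref{eq:target} directly.

Suppose next that \(Y=\{v\}\).
The ports of \(X_v\) lie in six different outer triples; let \(e\) be one of them.
If \(e\cap A=\emptyset\), then the port of \(X_v\) in \(e\) is discordant, so \(\varphi(e)\ge8\).
Otherwise \(|e\cap A|\ge2\) by (M2), and all but at most one of the nodes of \(e\cap A\) are stray.
In that case \(\varphi(e)\ge\min\{7+8,\,16\}=15\).
By (M3), the second case occurs at least once.
Hence \(\Phi\ge5\cdot8+15=55>48+6\mu\), which is \eqref{eq:goal}.

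\subsubsection{Contributions of Rows and Columns}
Assume from now on that \(k\ge2\).
Call an outer triple \emph{mixed} if one or two of the positions of its three ports lie in \(Y\).
A mixed triple \(e\) either has a discordant port or satisfies \(|e\cap A|\in\{1,2\}\).
In both cases, \(\varphi(e)\ge7\).

Call a row or column \emph{split} if it meets both \(Y\) and the complement of \(Y\).
A split row or column is a cycle of at least four positions, and it has at least two pairs of consecutive positions with exactly one member in \(Y\).
Each such pair lies in two windows of three consecutive positions, and two different pairs lie together in at most one window.
So at least three of the outer triples belonging to this row or column are mixed.
This proves the first of the following two estimates.
\begin{enumerate}
  \item[(E1)] The triples belonging to a split row or column contribute at least \(21\) to \(\Phi\).
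  \item[(E2)] If \(\kappa\) columns are contained in \(Y\), then the triples belonging to row \(0\) contribute at least \(8\kappa\) to \(\Phi\).
\end{enumerate}
For (E2), note that the free port of each such column is discordant, by (M1), and lies in an omitted triple of row \(0\).
Each outer triple belongs to exactly one row or column, so contributions from different rows and columns may be added.

Let \(\sigma\) be the number of split columns, and let \(\kappa\) be the number of columns contained in \(Y\).
Then \(k\le m(\sigma+\kappa)\), and hence
\begin{equation}
\label{eq:columns}
  7\mu k\le\frac{112}{15}(\sigma+\kappa).
\end{equation}
To prove \eqref{eq:goal}, it is now enough to show that
\begin{equation}
\label{eq:last}
  \Phi\ge48+\frac{112}{15}(\sigma+\kappa).
\end{equation}

\subsubsection{Completion of the Count}
Suppose first that every column meets \(Y\), so \(\sigma+\kappa=90\).
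By (E1) for the split columns and by (E2),
\[
  \Phi\ge21\sigma+8\kappa\ge720=48+\frac{112}{15}\cdot90.
\]

We may therefore assume that some column is disjoint from \(Y\).
Then every row meeting \(Y\) is split.
If \(\kappa\ge1\), all \(m\) rows are split.
Apply (E1) to the split columns and to the \(m-1\ge3\) rows other than row \(0\), and apply (E2) to row \(0\).
This gives
\[
  \Phi\ge63+21\sigma+8\kappa>48+\frac{112}{15}(\sigma+\kappa).
\]

Finally, suppose that \(\kappa=0\), and let \(\rho\) be the number of rows meeting \(Y\).
By (E1), \(\Phi\ge21(\sigma+\rho)\).
Since \(2\le k\le\sigma\rho\), we have \(\sigma,\rho\ge1\) and \(\sigma+\rho\ge3\).
Consequently,
\[
  \Phi-\frac{112}{15}\sigma
  \ge\frac{203}{15}\sigma+21\rho
  \ge2\cdot\frac{203}{15}+21
  =\frac{721}{15}>48.
\]
Thus \eqref{eq:last} holds in every case.
So \(A\) satisfies \eqref{eq:target}, contradicting its choice.
\end{proof}

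\subsection{Proofs of the Theorems and Further Discussion}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By \eqref{eq:counts}, the graph \(\Gamma_m\) has \(|N|+3|E|=2790m-90\) vertices.
Part (i) follows from Lemmas~\ref{lem:selection} and~\ref{lem:parity}.
Part (ii) follows from Lemmas~\ref{lem:separator} and~\ref{lem:sparse}, because \(t_m|N|-2|E|=28\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G_m:=K_{28}\vee\Gamma_m\).
This is a perfect graph on \(2790m-62\) vertices.
A Hamilton path in \(G_m\) would give \(\pc(\Gamma_m)\le29\) by (J2), contrary to Theorem~\ref{thm:system}(i).

Suppose that \(c(G_m-S)\ge2\).
By (J1), the set \(S\) consists of the \(28\) added vertices and a set \(S'\subseteq V(\Gamma_m)\).
Theorem~\ref{thm:system}(ii) gives
\[
  |S|=|S'|+28\ge t_m\,c(\Gamma_m-S')=t_m\,c(G_m-S),
\]
with equality for a suitable \(S'\).
Hence \(t(G_m)=t_m\).
Since \(t_m\to16/7\) as \(m\to\infty\), every \(t_0<16/7\) fails in Chv\'atal's conjecture.
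\end{proof}

The graphs \(G_m\) are more than \(2\)-tough.
They therefore have \(2\)-factors~\cite{EJKS}, and they are fractionally Hamiltonian~\cite{ChenTang}.
Accordingly, Lemma~\ref{lem:parity} needs both halves of admissibility: it uses connectivity at each pair of partners, and parity at each port and each cluster.
The examples are also structurally simple, since deleting the same number \(28\) of vertices from any \(G_m\) leaves a line graph of maximum degree \(8\).

Theorem~\ref{thm:main} is a lower bound only.
It does not refute Chv\'atal's conjecture, and we do not claim that \(16/7\) is the true threshold.
The first case left open is the following.

\begin{question}
Is every \(16/7\)-tough graph on at least three vertices Hamiltonian?
Does this hold at least for the graphs \(K_\ell\vee\Gamma(H)\), where \(H\) is a triple system?
\end{question}

\section{Other Consequences of the Construction}
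\label{sec:other}

\subsection{Prescribed toughness and long paths}
Nikoghosyan~\cite{Nikoghosyan} showed that every positive rational number below \(9/4\) is the toughness of a nonhamiltonian graph.
We extend the range to \(16/7\) and strengthen the conclusion.

\begin{corollary}
\label{cor:long}
Let \(t\) be rational with \(0<t<16/7\).
There are \(\eta>0\) and arbitrarily large perfect graphs \(G\) with \(t(G)=t\) in which every path has at most \((1-\eta)|V(G)|\) vertices.
\end{corollary}

\begin{proof}
Choose \(m\ge4\) with \(t_m\ge t\), and let
\[
  \gamma:=\max_{S\subseteq V(\Gamma_m)}\bigl(t\,c(\Gamma_m-S)-|S|\bigr).
\]
This number is rational.
Taking \(S=\emptyset\) gives \(\gamma>0\), and Theorem~\ref{thm:system}(ii) gives \(\gamma\le28\).
Let \(S_0\) attain the maximum.
Since \(\gamma>0\), we have \(c(\Gamma_m-S_0)\ge1\).

Let \(q\ge2\) be any integer such that \(\ell:=\gamma q\) is an integer, and put \(G:=K_\ell\vee q\Gamma_m\).
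Suppose that \(c(G-S)\ge2\), and let \(S_1,\ldots,S_q\) be the intersections of \(S\) with the copies of \(\Gamma_m\).
By (J1),
\[
  |S|=\sum_{i=1}^q\bigl(\gamma+|S_i|\bigr)
  \ge\sum_{i=1}^q t\,c(\Gamma_m-S_i)
  =t\,c(G-S).
\]
Choosing \(S_0\) in every copy gives equality and leaves at least \(q\ge2\) components.
Thus \(t(G)=t\).

If a path of \(G\) misses \(y\) vertices, then (J2) and Theorem~\ref{thm:system}(i) give
\[
  30q\le\pc(q\Gamma_m)\le28q+1+y.
\]
Hence \(y\ge q\).
Since \(|V(G)|\le2790mq\), we may take \(\eta:=1/(2790m)\).
\end{proof}

\subsection{Hardness of the Hamilton cycle problem}

\begin{corollary}
\label{cor:hard}
For every fixed \(t\) with \(0<t<16/7\), it is NP-hard to decide whether a graph is Hamiltonian, even when the graph is promised to be \(t\)-tough.
\end{corollary}

\begin{proof}
Fix \(m\ge4\) with \(t_m\ge t\), and let \(p:=\pc(\Gamma_m)\).
This is a constant, and \(p\ge30\).
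We reduce from the Hamilton path problem, which is NP-complete~\cite{GareyJohnson}.

Given a graph \(D\) on \(n\ge1\) vertices, put \(q:=2n\) and
\[
  G:=K_{pq+1}\vee\bigl(q\Gamma_m\sqcup D\bigr).
\]
The graph \(G\) can be constructed in polynomial time.
By (J3), it is Hamiltonian if and only if \(pq+\pc(D)\le pq+1\), that is, if and only if \(D\) has a Hamilton path.

It remains to check that \(G\) is \(t\)-tough.
Suppose that \(c(G-S)\ge2\), and let \(c'\) be the number of components of \(G-S\) inside the copies of \(\Gamma_m\).
At most \(n\) further components lie in \(D\).
By (J1) and Theorem~\ref{thm:system}(ii),
\[
  |S|\ge(pq+1)+(tc'-28q)\ge tc'+4n\ge t(c'+n)\ge t\,c(G-S).
  \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chvatal}
V.~Chv\'atal,
\emph{Tough graphs and Hamiltonian circuits},
Discrete Math. \textbf{5} (1973), 215--228.

\bibitem{EJKS}
H.~Enomoto, B.~Jackson, P.~Katerinis and A.~Saito,
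\emph{Toughness and the existence of \(k\)-factors},
J. Graph Theory \textbf{9} (1985), 87--95.

\bibitem{BBV}
D.~Bauer, H.~J.~Broersma and H.~J.~Veldman,
\emph{Not every \(2\)-tough graph is Hamiltonian},
Discrete Appl. Math. \textbf{99} (2000), 317--321.

\bibitem{Survey}
D.~Bauer, H.~Broersma and E.~Schmeichel,
\emph{Toughness in graphs---a survey},
Graphs Combin. \textbf{22} (2006), 1--35.

\bibitem{KabelaKaiser}
A.~Kabela and T.~Kaiser,
\emph{\(10\)-tough chordal graphs are Hamiltonian},
J. Combin. Theory Ser. B \textbf{122} (2017), 417--427.

\bibitem{Wang}
Z.~Wang,
\emph{Toughness bounds for fractional Hamiltonicity and resistance positivity},
arXiv:2609.03412 (2026).

\bibitem{FanLiu}
A.~Fan and R.~Liu,
\emph{A proof of the Ota--Sanka conjecture on Hamilton cycles},
arXiv:2612.05315 (2026).

\bibitem{Tutte}
W.~T.~Tutte,
\emph{The factors of graphs},
Canad. J. Math. \textbf{4} (1952), 314--328.

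\bibitem{KaiserVrana}
T.~Kaiser and P.~Vr\'ana,
\emph{Hamilton cycles in \(5\)-connected line graphs},
European J. Combin. \textbf{33} (2012), 924--947.

\bibitem{NashWilliams}
C.~St.~J.~A.~Nash-Williams,
\emph{Decomposition of finite graphs into forests},
J. London Math. Soc. \textbf{39} (1964), 12.

\bibitem{CJKL}
G.~Chen, M.~S.~Jacobson, A.~E.~K\'ezdy and J.~Lehel,
\emph{Tough enough chordal graphs are Hamiltonian},
Networks \textbf{31} (1998), 29--38.

\bibitem{Huang}
X.~Huang,
\emph{A necessary and sufficient Hall condition for hypergraphs},
arXiv:2608.10193 (2026).

\bibitem{ChenTang}
N.~Chen and Y.~Tang,
\emph{Hamiltonicity of \(2\)-tough chordal graphs},
arXiv:2612.16583 (2026).

\bibitem{Nikoghosyan}
Zh.~G.~Nikoghosyan,
\emph{Nonhamiltonian graphs with given toughness},
arXiv:1208.5463 (2012).

\bibitem{GareyJohnson}
M.~R.~Garey and D.~S.~Johnson,
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness},
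W.~H.~Freeman, 1979.

\end{thebibliography}

\end{document}
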